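\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\newcommand{\Gh}{\widehat{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the Sobolev estimate for radial multipliers]{A short proof of the Sobolev estimate for radial $L^p$-multipliers on semi-simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a semi-simple Lie group in the Harish-Chandra class. Caspers bounded the norm of a radial Fourier multiplier on the non-commutative space $L^p(\Gh)$ by a Sobolev norm of its symbol, defined through the Casimir operator. We give a short proof of this theorem, based on the Cauchy-Schwarz inequality for Hilbert-Schmidt operators and the cyclicity of the trace. It needs neither spherical Fourier analysis, nor pointwise kernel asymptotics, nor imaginary powers of the Casimir operator. It also covers the endpoints of the range of $p$ and gives the best constant.
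\end{abstract}

\maketitle

\section{Introduction}

A recurring principle in harmonic analysis is that a Fourier multiplier on $L^p$ needs less regularity as $p$ gets closer to $2$. On $\mathbb{R}^n$, more than $n/q$ derivatives in $L^q$ suffice when $\vert \frac1p - \frac12 \vert < \frac1q$; see Littman \cite{Littman} and Calder\'on-Torchinsky \cite{CT} for dilation invariant forms of this statement.

The same question can be asked when the symbol lives on a unimodular group $G$. Let $\lambda_G$ be the left regular representation and let $L^p(\Gh)$ be the $L^p$-space of the von Neumann algebra that it generates. Every $m \in L^\infty(G)$ defines a bounded map
\[
T_m: \lambda_G(f) \mapsto \lambda_G(mf)
\]
on $L^2(\Gh)$, and one looks for conditions that make it bounded on $L^p(\Gh)$.

For simple Lie groups, conditions of H\"ormander-Mikhlin type were found by Parcet, Ricard and de la Salle \cite{PRS} and by Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT}. They apply to all $1<p<\infty$ at once and force the symbol to decay quickly. In higher rank and for large $p$ some decay is unavoidable, as was discovered by Lafforgue and de la Salle \cite{LdlS}. Caspers showed that slower decay is allowed for $p$ near $2$, by proving the following estimate.

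\begin{theorem}[{\cite[Theorem 1.1]{Caspers}}]\label{Thm=Intro}
Suppose that $G$ is semi-simple and in the Harish-Chandra class, that $K$ is a maximal compact subgroup, and that $-\Omega_K$ is the radial Casimir operator. Fix $S_G$ with $\frac14 \dim(G/K) < S_G < \frac12 \dim(G/K)$. If $0 < s \leq S_G$ and $1<p<\infty$ satisfy
\[
\left| \frac1p - \frac12 \right| < \frac{s}{2S_G},
\]
then there is $C_{G,s,p}>0$ such that
\[
\Vert T_m: L^p(\Gh) \rightarrow L^p(\Gh) \Vert \leq C_{G,s,p} \Vert \Omega_K^s(m) \Vert_{L^{2S_G/s}(G)}
\]
whenever $m \in L^\infty(G) \cap L^2(G)$ is bi-$K$-invariant, $m \in \Dom(\Omega_K^s)$ and $\Omega_K^s(m) \in L^{2S_G/s}(G)$.
\end{theorem}

The proof in \cite{Caspers} first treats $s = S_G$. For this $\Omega_K$ is realized as an operator affiliated with the radial part of the group von Neumann algebra, and the comultiplication is estimated in vector-valued spaces. Smaller values of $s$ are then reached through an analytic family of symbols. That step uses the kernel asymptotics of Anker and Ji \cite{AnkerJi}, Cowling's bounds for imaginary powers \cite{Cowling}, and Hirschman's extension of the three lines lemma.

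The purpose of this note is to give a proof without any of these tools. Put $q = 2S_G/s$ and let $q'$ be the conjugate exponent. The symbol is a convolution, $m = \Omega_K^s(m) \ast \kappa_s$, and a crude bound on the heat kernel shows that $\kappa_s \in L^{q'}(G)$. From here on the Casimir operator plays no role. For a convolution we have the trace formula
\begin{equation}\label{Eqn=TraceIntro}
\tau(T_{u \ast v}(x) y) = \Tr(M_u \, x \, M_{\check v} \, y),
\end{equation}
where $\tau$ is the Plancherel trace, $\Tr$ is the usual trace of operators on $L^2(G)$, $M_u$ is multiplication by $u$, and $\check v(g) = v(g^{-1})$. The four factors on the right play identical roles. One application of Cauchy-Schwarz therefore gives four estimates, and the convex hull of their exponents contains the whole range of Theorem \ref{Thm=Intro}.

The outcome, Theorem \ref{Thm=Main}, is somewhat stronger than Theorem \ref{Thm=Intro}. Equality is allowed in the condition on $p$, the upper bound on $S_G$ disappears, and the constant is optimal and independent of $p$.

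Several ingredients have a history. That convolutions of $L^q$- and $L^{q'}$-functions are multipliers is due to Hahn \cite{Hahn} for abelian groups, and Theorem \ref{Thm=Conv} is the analogue for unimodular groups. Its case $q=2$ also follows from Eymard's theorem that the Fourier algebra is a Banach algebra \cite{Eymard}. Interpolating from the Hilbert-Schmidt norm of $M_u x$ is the idea behind the Kato-Seiler-Simon inequality \cite[Chapter 4]{Simon}; on unimodular groups this norm appears in \cite[Lemma 3.2]{MSZ}. The integrability of $\kappa_s$ is known as well. In \cite[Section 3]{Caspers} it is deduced from \cite{AnkerJi} and used to bound symbols in $L^\infty(G)$. We reprove it by the usual semigroup method (compare \cite{CGM}) and an inequality of Agmon type \cite{Agmon}. Our contribution is the observation that, through \eqref{Eqn=TraceIntro}, this integrability implies the entire theorem.

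\vspace{0.3cm}

\noindent {\bf Structure of the paper.} Section \ref{Sect=Prelim} recalls the textbook facts that we use. Section \ref{Sect=Kernel} shows that $\kappa_s \in L^{q'}(G)$ and Section \ref{Sect=Conv} estimates multipliers whose symbol is a convolution. The two are combined in Section \ref{Sect=Main}. Section \ref{Sect=Examples}, which is not part of the proof, gives an example in the enlarged range of parameters.

\section{Preliminaries}\label{Sect=Prelim}

The notation $A \preceq B$ means $A \leq CB$ with $C$ depending only on $G$. The conjugate of an exponent $p$ is denoted by $p'$.

\subsection{Casimir operator}
Let $G$ and $K$ be as in Theorem \ref{Thm=Intro} and put $n = \dim(G/K)$. We assume $n > 0$, as the existence of $S_G$ requires. The Killing form makes $G/K$ a Riemannian symmetric space of non-compact type. We identify functions on $G/K$ with right $K$-invariant functions on $G$. The group $G$ is unimodular, and we scale its Haar measure so that it induces the Riemannian volume. Convolution is given by $(u \ast v)(g) = \int_G u(h) v(h^{-1} g) dh$, so that by H\"older's inequality
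\begin{equation}\label{Eqn=Holder}
\Vert u \ast v \Vert_\infty \leq \Vert u \Vert_q \Vert v \Vert_{q'}.
\end{equation}

The Casimir element acts on $C^\infty(G/K)$ as the Laplace-Beltrami operator $\Delta$. The operator $\Omega_K$ is the restriction of the self-adjoint operator $-\Delta$ to the reducing subspace $L^2(K \backslash G / K)$ of bi-$K$-invariant functions. It has the well-known spectral gap
\begin{equation}\label{Eqn=Gap}
\Omega_K \geq \gamma := \Vert \rho \Vert^2 > 0,
\end{equation}
where $\rho$ is the half sum of the positive roots, counted with multiplicity. Indeed, in Iwasawa coordinates put $\phi(g) = e^{\rho(H)}$ for $g \in N \exp(H) K$. Then $-\Delta \phi = \gamma \phi$ \cite[Section II.3]{Helgason}, and integration by parts gives $\int \vert \nabla f \vert^2 - \gamma \int \vert f \vert^2 = \int \phi^2 \vert \nabla (f/\phi) \vert^2 \geq 0$ for $f \in C_c^\infty(G/K)$.

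\subsection{Heat kernel}
On any Riemannian manifold the heat semigroup has a smooth, non-negative, symmetric kernel of mass at most $1$, which is invariant under isometries \cite[Chapters 7 and 9]{Grigoryan}. In our case this gives smooth functions $k_t = \check k_t \geq 0$ in $L^2(K \backslash G / K)$, $t>0$, such that
\begin{equation}\label{Eqn=Heat}
e^{-t \Omega_K} f = f \ast k_t, \qquad k_t \ast k_t = k_{2t}, \qquad \Vert k_t \Vert_1 \leq 1,
\end{equation}
where $f \in L^2(K \backslash G / K)$. In particular $\Vert k_t \Vert_2^2 = k_{2t}(e)$.

\subsection{Non-commutative $L^p$-spaces}\label{Sect=Lp}
Let $\cM$ be a von Neumann algebra with a normal semi-finite faithful trace $\tau$, and let $\Vert a \Vert_p = \tau(\vert a \vert^p)^{1/p}$; see \cite{PisierXu}. The space $\cS(\cM) = \cM \cap L^1(\cM)$ is dense in $L^p(\cM)$ for $p < \infty$. We use the converse of H\"older's inequality: if $1<p<\infty$ and $a \in L^2(\cM)$ satisfies $\vert \tau(ay) \vert \leq C \Vert y \Vert_{p'}$ for all $y \in \cS(\cM)$, then $\Vert a \Vert_p \leq C$. We also use the multilinear Riesz-Thorin theorem, whose standard proof we recall.

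\begin{lemma}[Riesz-Thorin]\label{Lem=RT}
Let $\Lambda$ be a multilinear form on $\cS(\cM_1) \times \dots \times \cS(\cM_r)$. The set of $\alpha \in [0,1]^r$ such that $\vert \Lambda(a_1, \dots, a_r) \vert \leq \prod_j \Vert a_j \Vert_{1/\alpha_j}$ for all $a_1, \dots, a_r$ is convex.
\end{lemma}

\begin{proof}
Let $\alpha(0), \alpha(1)$ be in this set, put $\alpha(z) = (1-z) \alpha(0) + z \alpha(1)$ and let $0 < \theta < 1$. Write $a_j = w_j \vert a_j \vert$ for the polar decomposition. As $\epsilon \searrow 0$ we have $\epsilon \lfloor \vert a_j \vert / \epsilon \rfloor \rightarrow \vert a_j \vert$ in all $L^p$-norms, $1 \leq p \leq \infty$. So we may assume that $\vert a_j \vert$ has finite spectrum, and that $\Vert a_j \Vert_{1/\alpha_j(\theta)} = 1$. Put $a_j(z) = w_j \vert a_j \vert^{\alpha_j(z)/\alpha_j(\theta)}$, the power being taken on the support of $\vert a_j \vert$; if $\alpha_j(\theta) = 0$ put $a_j(z) = a_j$. Then $\Lambda(a_1(z), \dots, a_r(z))$ is a finite linear combination of functions $c^z$ with $c>0$, and has modulus at most $1$ when $\Re z \in \{0,1\}$. By the three lines lemma the same holds at $z = \theta$.
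\end{proof}

\subsection{Fourier multipliers}
Let $L^\infty(\Gh) = \lambda_G(G)''$ with Plancherel trace $\tau$, and abbreviate $\cS(G) = \cS(L^\infty(G))$ and $\cS(\Gh) = \cS(L^\infty(\Gh))$. The map that sends $f$ to the convolution operator $\lambda_G(f): \xi \mapsto f \ast \xi$ is a unitary $L^2(G) \rightarrow L^2(\Gh)$, and
\begin{equation}\label{Eqn=Plancherel}
\tau(\lambda_G(f_1) \lambda_G(f_2)) = \int_G f_1(g) f_2(g^{-1}) dg, \qquad f_1, f_2 \in L^2(G).
\end{equation}
Thus $T_m$ is defined on $L^2(\Gh)$ for all $m \in L^\infty(G)$. Its norm on $L^p(\Gh)$ is the least $C$ with $\Vert T_m(x) \Vert_p \leq C \Vert x \Vert_p$ for all $x \in \cS(\Gh)$. Note that $\cS(\Gh)$ contains $\lambda_G(C_c(G) \ast C_c(G))$, on which multipliers are defined in \cite{Caspers}.

\section{Kernel estimates}\label{Sect=Kernel}

We only need to know the size of $k_t$ in $L^2(G)$, and this can be found in a single chart.

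\begin{lemma}\label{Lem=Heat}
For all $t>0$ we have $\Vert k_t \Vert_2 \preceq t^{-n/4} e^{-\gamma t/2}$.
\end{lemma}

\begin{proof}
Let $w \in C_c^\infty(\mathbb{R}^n)$. Splitting $\int \vert \widehat{w}(\xi) \vert d\xi$ at $\vert \xi \vert = t^{-1/2}$ and applying Cauchy-Schwarz to both parts gives
\[
\vert w(0) \vert \preceq t^{-n/4} \left( \Vert w \Vert_2 + t^n \Vert w \Vert_{H^{2n}} \right),
\]
where $H^{2n}$ is the usual $L^2$-Sobolev space. Fix a chart of $G/K$ centered at $eK$ and a smooth function $\chi$, compactly supported in the chart, with $\chi(eK) = 1$. The interior estimate for the elliptic operator $\Delta^n$ \cite[Section 5.11]{Taylor} states that $\Vert \chi f \Vert_{H^{2n}} \preceq \Vert f \Vert_2 + \Vert \Delta^n f \Vert_2$ for smooth $f$. If $f \in \Dom(\Omega_K^n)$ the right hand side is $\preceq \Vert \Omega_K^n f \Vert_2$ by \eqref{Eqn=Gap}. Now take $f = k_{2t} = e^{-t\Omega_K} k_t$ and $w = \chi f$. We get
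\[
\begin{split}
\Vert k_t \Vert_2^2 = k_{2t}(e) & \preceq t^{-n/4} \left( \Vert e^{-t \Omega_K} k_t \Vert_2 + \Vert (t \Omega_K)^n e^{-t \Omega_K} k_t \Vert_2 \right) \\
& \preceq t^{-n/4} e^{-\gamma t/2} \Vert k_t \Vert_2.
\end{split}
\]
The last step uses the spectral theorem, \eqref{Eqn=Gap}, and $(1 + r^n) e^{-r} \preceq e^{-r/2}$ for $r \geq 0$. Divide by $\Vert k_t \Vert_2$.
\end{proof}

\begin{corollary}\label{Cor=Kernel}
If $2 \leq q < \infty$ and $s > \frac{n}{2q}$, then
\[
\kappa_s := \frac{1}{\Gamma(s)} \int_0^\infty t^{s-1} k_t \, dt \in L^{q'}(G).
\]
\end{corollary}

\begin{proof}
H\"older's inequality, \eqref{Eqn=Heat} and Lemma \ref{Lem=Heat} give
\[
\Vert k_t \Vert_{q'} \leq \Vert k_t \Vert_1^{1 - 2/q} \Vert k_t \Vert_2^{2/q} \preceq t^{-n/(2q)} e^{-\gamma t/q}.
\]
This is integrable against $t^{s-1} dt$, so Minkowski's inequality applies.
\end{proof}

\section{$L^p$-estimates for convolution symbols}\label{Sect=Conv}

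In this section $G$ may be any second countable unimodular group. Both $L^\infty(G)$ and $L^\infty(\Gh)$ act on $L^2(G)$, the former by the multiplication operators $M_u$. We write $\Vert \cdot \Vert_{\HS}$ for the Hilbert-Schmidt norm of operators on $L^2(G)$.

\begin{lemma}\label{Lem=Trace}
For $u,v \in L^2(G) \cap L^\infty(G)$ and $x,y \in L^2(\Gh) \cap L^\infty(\Gh)$ we have
\begin{gather}
\Vert M_u x \Vert_{\HS} = \Vert x M_u \Vert_{\HS} = \Vert u \Vert_2 \Vert x \Vert_2, \label{Eqn=HS} \\
\Tr(M_u x M_{\check v} y) = \tau(T_{u \ast v}(x) y). \label{Eqn=Trace}
\end{gather}
\end{lemma}

\begin{proof}
Write $x = \lambda_G(f_1)$ and $y = \lambda_G(f_2)$ with $f_1, f_2 \in L^2(G)$. The operator $M_u x$ has integral kernel $(g,h) \mapsto u(g) f_1(gh^{-1})$, whose norm in $L^2(G \times G)$ is $\Vert u \Vert_2 \Vert f_1 \Vert_2$. Since $(x M_u)^\ast = M_{\overline{u}} x^\ast$, this proves \eqref{Eqn=HS}. The trace of a product of two Hilbert-Schmidt operators is given by an absolutely convergent integral of their kernels. Substituting $gh$ for $g$ in this integral, we find
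\[
\begin{split}
\Tr(M_u x M_{\check v} y) & = \int_G \int_G u(g) f_1(gh^{-1}) \, v(h^{-1}) f_2(hg^{-1}) \, dg \, dh \\
& = \int_G \left( \int_G u(gh) v(h^{-1}) dh \right) f_1(g) f_2(g^{-1}) \, dg.
\end{split}
\]
The inner integral is $(u \ast v)(g)$, so \eqref{Eqn=Trace} follows from \eqref{Eqn=Plancherel}.
\end{proof}

\begin{theorem}\label{Thm=Conv}
Let $2 \leq q < \infty$ and $1<p<\infty$ satisfy $\vert \frac1p - \frac12 \vert \leq \frac1q$. Then for $u \in L^q(G)$ and $v \in L^{q'}(G)$,
\[
\Vert T_{u \ast v}: L^p(\Gh) \rightarrow L^p(\Gh) \Vert \leq \Vert u \Vert_q \Vert v \Vert_{q'}.
\]
\end{theorem}

\begin{proof}
Let $a_1, a_3 \in \cS(G)$, seen as multiplication operators, and let $a_2, a_4 \in \cS(\Gh)$. Indices are read modulo $4$, and $L^r$-norms are taken in the algebra to which an element belongs. Fix $j$ and use the polar decomposition to write $a_j = bc$ in that algebra, with $\Vert b \Vert_2 = \Vert c \Vert_2 = \Vert a_j \Vert_1^{1/2}$. By \eqref{Eqn=HS}, $a_{j-1} a_j a_{j+1} = (a_{j-1} b)(c a_{j+1})$ is a product of two Hilbert-Schmidt operators. Cyclicity of the trace and Cauchy-Schwarz therefore give, for each $j$,
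\[
\begin{split}
\vert \Tr(a_1 a_2 a_3 a_4) \vert & \leq \Vert a_{j-1} b \Vert_{\HS} \Vert c a_{j+1} \Vert_{\HS} \Vert a_{j+2} \Vert_\infty \\
& = \Vert a_{j-1} \Vert_2 \Vert a_j \Vert_1 \Vert a_{j+1} \Vert_2 \Vert a_{j+2} \Vert_\infty.
\end{split}
\]
These are the four cases $(\frac1q, \frac1p) = (1, \frac12), (\frac12, 1), (0, \frac12), (\frac12, 0)$ of the inequality
\[
\vert \Tr(a_1 a_2 a_3 a_4) \vert \leq \Vert a_1 \Vert_q \Vert a_2 \Vert_p \Vert a_3 \Vert_{q'} \Vert a_4 \Vert_{p'}.
\]
By Lemma \ref{Lem=RT} the inequality holds on their convex hull, the square $\vert \frac1q - \frac12 \vert + \vert \frac1p - \frac12 \vert \leq \frac12$. For $q \geq 2$ this condition is exactly our hypothesis. So by \eqref{Eqn=Trace}, for $u,v \in \cS(G)$ and $x,y \in \cS(\Gh)$,
\[
\vert \tau(T_{u \ast v}(x) y) \vert \leq \Vert u \Vert_q \Vert v \Vert_{q'} \Vert x \Vert_p \Vert y \Vert_{p'}.
\]
By \eqref{Eqn=Holder} and \eqref{Eqn=Plancherel} both sides are continuous in $(u,v) \in L^q(G) \times L^{q'}(G)$, so the estimate extends to all such pairs. The converse of H\"older's inequality finishes the proof.
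\end{proof}

\section{Conclusion of the main theorem}\label{Sect=Main}

We return to the semi-simple group $G$, with $n = \dim(G/K) > 0$.

\begin{theorem}\label{Thm=Main}
Let $2 \leq q < \infty$, $s > \frac{n}{2q}$ and $1<p<\infty$ with $\vert \frac1p - \frac12 \vert \leq \frac1q$. If $m \in \Dom(\Omega_K^s) \subseteq L^2(K \backslash G / K)$ and $\Omega_K^s(m) \in L^q(G)$, then $m \in L^\infty(G)$ and
\[
\Vert T_m: L^p(\Gh) \rightarrow L^p(\Gh) \Vert \leq \Vert \kappa_s \Vert_{q'} \Vert \Omega_K^s(m) \Vert_q < \infty.
\]
\end{theorem}

\begin{proof}
Put $u = \Omega_K^s(m)$. By the spectral theorem and \eqref{Eqn=Heat},
\[
m = \Omega_K^{-s} u = \frac{1}{\Gamma(s)} \int_0^\infty t^{s-1} \, u \ast k_t \, dt = u \ast \kappa_s.
\]
The integral converges in $L^2(G)$ by \eqref{Eqn=Gap}. The last equality is Fubini's theorem, which applies because $\vert u \vert \ast \kappa_s$ is bounded by Corollary \ref{Cor=Kernel} and \eqref{Eqn=Holder}. Now use Theorem \ref{Thm=Conv} with $v = \kappa_s$.
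\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Intro}]
Take $q = 2S_G/s$. Then $q \geq 2$ because $s \leq S_G$, and $s > \frac{n}{2q}$ because $S_G > \frac{n}{4}$. The condition on $p$ reads $\vert \frac1p - \frac12 \vert < \frac1q$. So Theorem \ref{Thm=Main} applies and we may take $C_{G,s,p} = \Vert \kappa_s \Vert_{q'}$.
\end{proof}

\begin{remark}
The constant $\Vert \kappa_s \Vert_{q'}$ is optimal for every admissible $p$. Indeed, the transpose of $T_m$ is $T_{\check m}$, which is conjugate to $T_m$ under the trace preserving anti-automorphism $\lambda_G(g) \mapsto \lambda_G(g^{-1})$. So $T_m$ has the same norm on $L^p(\Gh)$ and $L^{p'}(\Gh)$. By Lemma \ref{Lem=RT} this norm is at least the norm on $L^2(\Gh)$, which is $\Vert m \Vert_\infty$. Now take $m = \Omega_K^{-s} u = u \ast \kappa_s$ with $u \in C_c(K \backslash G / K)$ and $\Vert u \Vert_q = 1$. This symbol is continuous, and $m(e) = \int_G u \kappa_s$ can be made arbitrarily close to $\Vert \kappa_s \Vert_{q'}$.
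\end{remark}

\begin{remark}
Theorems \ref{Thm=Conv} and \ref{Thm=Main} also hold for the completely bounded norm. Replace $(L^\infty(\Gh), \tau)$ by $(M_k(\mathbb{C}) \otimes L^\infty(\Gh), \Tr \otimes \tau)$, $M_u$ by $1 \otimes M_u$ and $T_m$ by $\mathrm{id} \otimes T_m$. Lemma \ref{Lem=Trace} remains true, as one sees by summing over matrix entries, and the rest of the proof is unchanged.
\end{remark}

\section{Example: multipliers with arbitrarily slow decay}\label{Sect=Examples}

In the examples of \cite[Theorem 6.1]{Caspers} the exponent $s$ is an integer and $S_G < \frac{n}{2}$, so for a fixed group the decay rate stays bounded away from $0$. Theorem \ref{Thm=Main} allows integer $s$ for every $q$, and the rate may then tend to $0$ as $p \rightarrow 2$.

\begin{corollary}
Let $G = {\rm SL}(d, \mathbb{R})$ with $d \geq 2$, and put $L(g) = \sum_{i,j} g_{ij}^2$. If $1<p<\infty$ and $a > d(d-1) \vert \frac1p - \frac12 \vert$, then $m = L^{-a/2}$ is the symbol of a bounded Fourier multiplier on $L^p(\Gh)$.
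\end{corollary}

\begin{proof}
Since $m$ is bounded we may assume $p \neq 2$. Put $\frac1q = \vert \frac1p - \frac12 \vert$. In Cartan coordinates $g \in K \exp(H) K$, with $K = {\rm SO}(d)$, $H_1 \geq \dots \geq H_d$ and $\sum_i H_i = 0$, the Haar measure has density proportional to
\[
\prod_{i<j} \sinh(H_i - H_j) \leq e^{\sum_i 2(d-i) H_i} \leq e^{d(d-1) H_1},
\]
see \cite[Theorem I.5.8]{Helgason}. Further $m(g) \leq e^{-a H_1}$ and $\vert H_i \vert \leq (d-1) H_1$. As $aq > d(d-1)$ it follows that $m \in L^q(G)$.

Take $\psi \in C_c^\infty(\mathbb{R})$ with $\psi(0) = 1$ and put $m_\epsilon = \psi(\epsilon L) m \in C_c^\infty(K \backslash G / K)$. Every iterated left-invariant derivative of $L$ is a quadratic form in the entries of $g$, and so is bounded by a multiple of $L$. The chain rule then gives $\vert \Omega_K^n(m_\epsilon) \vert \leq C m$ with $C$ independent of $\epsilon$. By Theorem \ref{Thm=Main} with $s = n$, the maps $T_{m_\epsilon}$ are uniformly bounded on $L^p(\Gh)$. Finally, $\tau(T_{m_\epsilon}(x) y) \rightarrow \tau(T_m(x) y)$ as $\epsilon \searrow 0$ for $x,y \in \cS(\Gh)$, by \eqref{Eqn=Plancherel} and dominated convergence. So the bound passes to $T_m$.
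\end{proof}

\end{document}
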